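\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{defn}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{The leading constant for edge-disjoint cycles with the same vertex set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked in 1975 how many edges force an $n$-vertex graph to contain two edge-disjoint cycles with the same vertex set. For $k$ such cycles, Chakraborti, Janzer, Methuku and Montgomery gave an upper bound of $n\cdot\mathrm{polylog}(n)$, and Wang and Yu recently found the order of magnitude, $\Theta(k^2n\ln\ln n)$. We determine the leading constant: when $n$ is large in terms of $k$, the answer is
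\[
\big(2k^2+O(k)\big)\,n\ln\ln n.
\]
The main new tool finds, in a sparse hypergraph, disjoint perfect matchings of a common vertex set whose union expands even when each matching is used on only some of its coordinates.
\end{abstract}

\section{Introduction}

In 1975, Erd\H{o}s~\cite[Problem 29]{Erd} raised three extremal questions about pairs of edge-disjoint cycles. Two of them concern nested cycles, and have answers linear in the number of vertices, by theorems of Bollob\'as~\cite{Bol} and of Gil Fern\'andez, Kim, Kim and Liu~\cite{GKKL}. The third behaves differently. Let $f_k(n)$ be the least $m$ such that every $n$-vertex graph with at least $m$ edges contains $k$ pairwise edge-disjoint cycles with the same vertex set.

\begin{prob}[Erd\H{o}s, for $k=2$]
Estimate $f_k(n)$.
\end{prob}

The union of $k$ such cycles is $2k$-regular, so a construction of Pyber, R\"odl and Szemer\'edi~\cite{PRS} gives $f_k(n)=\Omega(n\ln\ln n)$ for all $k\ge2$. For a long time the only upper bounds came from Tur\'an numbers (see~\cite{CES}), and these cannot go below $n^{3/2}$. Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM} proved that $f_k(n)=O_k(n(\ln n)^t)$ for an absolute constant $t$, and asked whether $O_k(n\ln\ln n)$ is the truth. Wang and Yu~\cite{WY} recently confirmed this. They showed that $f_k(n)=\Theta(k^2n\ln\ln n)$ for $n\ge n_0(k)$, with unspecified absolute constants in the two bounds. We obtain upper and lower bounds whose ratio is $1+O(1/k)$.

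\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge2$ and every $n\ge n_0(k)$,
\[
(2k^2-Ck)\,n\ln\ln n\ \le\ f_k(n)\ \le\ (2k^2+Ck)\,n\ln\ln n.
\]
\end{theorem}

Wang and Yu split a graph whose degrees are a large multiple of $k$ into regular expanders, and take one Hamilton cycle from each. The number of edges needed to find a subgraph of degree $h$ is quadratic in $h$, so this loses a constant factor. For Theorem~\ref{thm:main} we can only afford degree $2k+O(1)$, and all but boundedly many of the edges at each vertex must end up in the cycles. We achieve this with a lemma on perfect matchings in hypergraphs (Lemma~\ref{lem:lift}). Our upper bound also relies on results from~\cite{WY}, which are collected in Theorem~\ref{thm:WY}.

\medskip
\noindent\textbf{Lower bounds and related results.}
The corresponding question for $r$-regular subgraphs is the Erd\H{o}s--Sauer problem. Janzer and Sudakov~\cite{JS} proved that $O_r(n\ln\ln n)$ edges force such a subgraph. Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM2} showed that the answer is $\Theta(r^2n\ln\ln n)$ for large $n$, which gave the previous lower bound on $f_k(n)$. Our lower bound, like theirs, is a version of the construction in~\cite{PRS}; we optimise its parameters and its analysis.

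\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:sketch} sketches the argument, and Section~\ref{sec:tools} states the main lemmas and the results we quote. The lemma on perfect matchings is proved in Section~\ref{sec:lift}, and the remaining lemmas in Section~\ref{sec:aux}. Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:conc} describes what is left open.

\medskip
\noindent\textbf{Notation.}
Throughout, $T$ is sufficiently large in terms of all parameters described as fixed, and
\[
g=\lceil(\ln T)^2\rceil .
\]
In the application, $T=\ln n$. In the proofs, implied constants may depend on the fixed parameters unless we say otherwise.

A graph is \emph{$k$-free} if it has no $k$ pairwise edge-disjoint cycles with the same vertex set. Since $K_{2k,2k}$ decomposes into $k$ Hamilton cycles, a $k$-free graph does not contain it. We write $|G|$ for the number of vertices of $G$. A graph $G$ is a \emph{$\gamma$-expander} if at least $\gamma|S|$ edges leave each set $S$ of at most $|G|/2$ vertices.

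Hypergraphs may have repeated edges. In a $q$-partite hypergraph, each edge has exactly one vertex in each part. The \emph{girth} of a hypergraph is the girth of its vertex--edge incidence graph. A \emph{$p$-random} subset contains each element independently with probability $p$.

\section{Proof sketch}\label{sec:sketch}

\subsection{A simplified problem: where the constant comes from}

Suppose first that we only want an $h$-regular subgraph of a graph with $\frac12h^2n\ln\ln n$ edges. The main case is that almost every edge joins a vertex $a$ of small degree to a vertex $b$ of very large degree. The numbers $\ln\ln d(b)$ lie in an interval of length $\ln\ln n$. So, among the neighbours of a typical $a$, there is a run in which consecutive values differ by about $2/h^2$. This gives $h$ neighbours, with degrees $e^{y_1}\ge\dots\ge e^{y_h}$, such that
\[
\sum_{i=1}^h(y_1-y_i)<y_1 .
\]
View these neighbours as an edge of a hypergraph. The inequality says that this hypergraph has many more matchings of a suitable size than there are possible vertex sets for them. Some set $U$ therefore has very many perfect matchings, and any $h$ disjoint ones give an $h$-regular subgraph.

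\subsection{The full problem: twins and connectivity}

We may arrange that the hypergraph has large girth, provided that we first group vertices with large codegree into classes of \emph{twins}. We have no control over the sizes of these classes.

If there are essentially no twins, the $h$-regular graph has large girth. If it is also an expander, the results of~\cite{WY} let us remove Hamilton cycles until the degree drops to an absolute constant. If there are twins, the graph is full of $4$-cycles and these results do not apply. However, twins allow us to merge cycles. It then suffices to decompose the graph into $2$-factors that become connected when each class is contracted.

Such a $2$-factor uses only two vertices from each hyperedge, so expansion of the hypergraph does not make it connected. We need to choose $U$ so that these partial views of the matchings expand. We do so by maximising a count of perfect matchings in which a matching is rewarded for respecting a fine partition on any subset of the coordinates.

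\subsection{Detailed outline}

Let $h=2k+O(1)$ be even.
\begin{enumerate}[(a)]
\item Show that few edges join two vertices of small or moderate degree (Lemma~\ref{lem:low}).
\item Find a hypergraph of large girth on classes of twins, with many matchings (Lemma~\ref{lem:model}).
\item Choose $U$, and a distribution on its perfect matchings under which cuts are unlikely to be avoided by the partial views (Lemma~\ref{lem:dist}).
\item Sample $h$ matchings which are disjoint but nearly independent, and deduce expansion (Lemma~\ref{lem:lift}).
\item Obtain the cycles from Corollary~\ref{cor:pack} if there are few twins, and from Lemma~\ref{lem:merge} otherwise.
\end{enumerate}

\section{Key lemmas and tools}\label{sec:tools}

\subsection{Hypergraph models}

\begin{defn}
A \emph{model of type $(t_1,\dots,t_q)$} in a graph $G$ is a $q$-partite hypergraph with parts $V_1,\dots,V_q$ of the following kind. Each element of $V_i$ is a set of $t_i$ vertices of $G$, called a \emph{class}, and the classes are pairwise disjoint. Each edge $e$ has a \emph{label} $a_e\in V(G)$, and the labels are distinct and lie in no class. Finally, $a_e$ is adjacent in $G$ to every vertex of every class of $e$.
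\end{defn}

For a non-empty $q$-partite hypergraph $\cH$ with maximum degree $\Delta$, put
\[
\sigma(\cH)=\Delta\prod_{i=1}^q\frac{e(\cH)}{\Delta|V_i|}.
\]
If $\cH$ is regular, this is its degree. Replacing $\Delta$ and the $|V_i|$ by upper bounds gives a lower bound on $\sigma(\cH)$. The next lemma is proved in Section~\ref{sec:model}.

\begin{lemma}\label{lem:model}
Fix $k\ge2$ and $h\ge2k$, and let $T=\ln n$. Every $k$-free $n$-vertex graph with at least $\frac12h^2n\ln T$ edges has a model $\cH$ with girth greater than $g$ and $\sigma(\cH)\ge T^{12}$, whose type satisfies $\sum_i t_i=h$ and $\max_i t_i<2k$.
\end{lemma}

\subsection{Lifts}

Let $\cH$ be $q$-partite and let $S\subset V(\cH)$. For $I\subset[q]$, an edge is \emph{$I$-cut} by $S$ if, among its vertices in the parts $V_i$ with $i\in I$, some lie in $S$ and some do not. We write $\partial_I(M,S)$ for the number of such edges in a matching $M$.

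\begin{defn}
A \emph{template} is a bipartite graph $R$ whose sides are a set $J\subset[h]$ and a disjoint copy of $[q]$. Write $R(j)\subset[q]$ for the neighbourhood of $j\in J$. We call $R$ \emph{rich} if it is connected and, for every $j\in J$, the graph $R-j$ is connected and has more edges than vertices.

Let $M_1,\dots,M_h$ be pairwise disjoint perfect matchings of $\cH[U]$. The \emph{lift} of $R$ is the bipartite graph with sides $\bigcup_{j\in J}M_j$ and $U$ in which each $e\in M_j$ is joined to its vertex in $V_i$ for every $i\in R(j)$. For $S\subset U$, let
\[
b_R(S)=\sum_{j\in J}\partial_{R(j)}(M_j,S).
\]
\end{defn}

The lift is a subgraph of the incidence graph of $\cH$, and it is a covering graph of $R$. The following is our main lemma.

\begin{lemma}\label{lem:lift}
Fix $h,q\ge2$. Let $\cH$ be a $q$-partite hypergraph with at most $e^T$ vertices, at most $e^T$ edges, girth greater than $g$ and $\sigma(\cH)\ge T^{12}$. Then there are a non-empty set $U$ and pairwise disjoint perfect matchings $M_1,\dots,M_h$ of $\cH[U]$ such that
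\[
b_R(S)>T^{-9}|S|
\]
for every rich template $R$ and every $S\subset U$ with $1\le|S|\le|U|/2$.
\end{lemma}

\subsection{Cycles in graphs of large girth}

We state the results of Wang and Yu in the special cases that we need.

\begin{theorem}[Wang and Yu~\cite{WY}]\label{thm:WY}
There is an absolute integer constant $d\ge2$ such that the following hold for fixed $k\ge2$, $a\ge1$ and $D\ge16d$.
\begin{enumerate}[\rm(i)]
\item There is $C_k$ such that, for all $m\ge16$, every $k$-free graph on at most $m$ vertices has average degree at most $C_k\ln\ln m$.
\item There is $r_k$ such that no $r_k$-regular bipartite graph with at most $e^T$ vertices and girth greater than $g$ is $k$-free.
\item Every $D$-regular bipartite $T^{-a}$-expander with at most $e^T$ vertices and girth greater than $g$ contains two edge-disjoint spanning $d$-regular $T^{-2a-1}$-expanders.
\item Every $d$-regular bipartite $T^{-a}$-expander with at most $e^T$ vertices and girth greater than $g$ is Hamiltonian.
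\end{enumerate}
\end{theorem}

Part (i) is their Theorem~1.1, with $C_k$ enlarged to cover small graphs. Part (ii) is their Proposition~3.1, with each edge forming its own block. Part (iii) is their Lemma~4.1 with $r=2$, single-edge blocks and all weights equal to $16d/D$; Cheeger's inequality translates between edge expansion and the spectral gap used there. Part (iv) is their Hamiltonicity lemma~\cite[5.1]{WY}, with $T^a$ in place of $T$.

\begin{corollary}\label{cor:pack}
Fix $D,a\ge1$. Every $D$-regular bipartite $T^{-a}$-expander with at most $e^T$ vertices and girth greater than $g$ contains at least $D/2-8d$ edge-disjoint Hamilton cycles.
\end{corollary}

\begin{proof}
We use induction on $D$, for all $a$ simultaneously. There is nothing to prove if $D<16d$. Otherwise, take the two subgraphs from Theorem~\ref{thm:WY}(iii), and remove a Hamilton cycle of the first, which exists by (iv). What remains is $(D-2)$-regular and contains the second subgraph, so it is a $T^{-2a-1}$-expander.
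\end{proof}

\subsection{Regular subgraphs}

A graph is \emph{$\lambda$-almost-regular} if its maximum degree is at most $\lambda$ times its minimum degree.

\begin{theorem}[{Janzer and Sudakov~\cite[Theorem 5.3]{JS}}]\label{thm:JS}
Let $s$ be sufficiently large in terms of $r$. Every $K_{r,r}$-free graph with maximum degree at most $\Delta$ and average degree at least $80s^2\log_2\log_2\Delta$ has a $64$-almost-regular subgraph with average degree at least $s/(160(r+1)\log_2s)$.
\end{theorem}

\begin{theorem}[Chakraborti, Janzer, Methuku and Montgomery~\cite{CJMM2}]\label{thm:reg}
For each $\lambda\ge1$ there is $c>0$ such that every graph with average degree $D$ and maximum degree at most $\lambda D$ has an $r$-regular subgraph for all $r\le cD$.
\end{theorem}

\subsection{Probabilistic tools}

A probability measure $\mu$ on subsets of a finite set $E$ is \emph{$\kappa$-spread} if $\mu(\{M:F\subset M\})\le\kappa^{-|F|}$ for all $F\subset E$. We use the spread lemma~\cite{ALWZ,FKNP} in the following form. For an absolute constant $C'$, if $\mu$ is $\kappa$-spread, its members have size at most $\ell$, where $\ell\ge2$, and $p\ge C'\kappa^{-1}\ln\ell$, then a $p$-random subset of $E$ contains a member of the support of $\mu$ with probability at least $1/2$. Taking a union of independent random sets raises this probability to $1-\eta$, at the cost of a factor $\lceil\log_2(1/\eta)\rceil$ in $p$.

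\begin{lemma}\label{lem:couple}
Fix $0<\eta\le1/2$. Let $|E|\le e^T$, let $\mu$ be a $T^{11}$-spread measure on subsets of $E$, and let $W$ be a $T^{-9}$-random subset of $E$. Then $W$ can be coupled with $M\sim\mu$ so that $\P(M\subset W)\ge1-\eta$.
\end{lemma}

\begin{proof}
By the max-flow min-cut theorem, it suffices to show that, for each family $\cF$, the set $W$ contains a member of $\cF$ with probability at least $\mu(\cF)-\eta$. We may assume that $\mu(\cF)\ge\eta$. Then $\mu$ conditioned on $\cF$ is $\eta T^{11}$-spread, and the spread lemma shows that the probability is at least $1-\eta$.
\end{proof}

Disjoint sparse random sets are nearly independent, in the following sense.

\begin{lemma}\label{lem:hyper}
Let $s>2$, $0<p\le1/(4s)$ and $0<p'\le1/2$. Independently, put each element of a finite set $E$ in $W$ with probability $p$, in $W'$ with probability $p'$, and otherwise in neither. If $f$ and $f'$ take values in $[0,1]$, then
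\[
\E[f(W)f'(W')]\le(\E f(W))^{1/2}\,(\E f'(W'))^{1-1/s}.
\]
\end{lemma}

\begin{proof}
Expand $f$ and $f'$ in the orthonormal $p$-biased and $p'$-biased Fourier bases respectively. The indicators of $e\in W$ and $e\in W'$ have correlation $-\theta$, where
\[
\theta=\sqrt{\frac{pp'}{(1-p)(1-p')}}\le\sqrt{p'/s}.
\]
By the Cauchy--Schwarz inequality,
\[
\E[f(W)f'(W')]=\sum_{Z\subset E}(-\theta)^{|Z|}\widehat f(Z)\widehat{f'}(Z)\le\|f\|_2\Big(\sum_{Z\subset E}\theta^{2|Z|}\widehat{f'}(Z)^2\Big)^{1/2}.
\]
The general hypercontractivity theorem~\cite[Chapter 10]{OD} states that the last factor is at most $\|f'\|_{s/(s-1)}$ whenever $\theta\le(s-1)^{-1/2}(p')^{1/2-1/s}$. This holds here, and the lemma follows as $0\le f,f'\le1$.
\end{proof}

\section{Finding perfect matchings with expanding lifts}\label{sec:lift}

In this section we prove Lemma~\ref{lem:lift}. We begin by choosing $U$. Grouping matchings by their vertex sets is an idea from~\cite{CJMM2}. Wang and Yu~\cite[Lemma 3.2]{WY} obtained edge expansion in graphs by maximising the number of perfect matchings with a small penalty for the size of the set. What is new here is to maximise also over a partition for each set of coordinates, which gives part (ii) below. Call a family $\cC$ of non-empty subsets of $[q]$ \emph{connected} if it is the edge set of a connected hypergraph on $[q]$.

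\begin{lemma}\label{lem:dist}
Fix $q\ge2$. There is $c>0$ such that the following holds for every non-empty $q$-partite hypergraph $\cH$ with at most $e^T$ vertices and at most $e^T$ edges. There are a non-empty set $U$ and a probability measure $\mu$ on perfect matchings of $\cH[U]$, regarded as sets of edges, such that
\begin{enumerate}[\rm(i)]
\item $\mu$ is $c\,\sigma(\cH)$-spread, and
\item for each $S\subset U$ with $1\le|S|\le|U|/2$ and each connected family $\cC$, some $I\in\cC$ satisfies
\[
\mu\big(\partial_I(M,S)\le T^{-7}|S|\big)\le\exp(-T^{-6}|S|).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{arrangement} $\cA$ consists of a set $U$ with the same number $N(\cA)$ of vertices in each part and, for each non-empty $I\subset[q]$, a partition $\cP_I$ of $U_I=U\cap\bigcup_{i\in I}V_i$ into \emph{cells}. A perfect matching of $\cH[U]$ \emph{respects} $\cA$ if, for each of its edges $e$ and each $I$, the set $e\cap U_I$ lies in one cell of $\cP_I$. Let $m(\cA)$ be the number of such matchings, and let
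\[
w(\cA)=\prod_I\prod_{P\in\cP_I}|P|^{|P|/T}.
\]
Since $|P|\le e^T$, we have $1\le w(\cA)\le\exp(q2^qN(\cA))$. Deleting vertices does not increase $w$. Splitting a cell into pieces of sizes $u\le v$ multiplies $w$ by at most $2^{-u/T}$, because $u^uv^v\le2^{-u}(u+v)^{u+v}$.

Let $\zeta$ be the maximum of $(m(\cA)/w(\cA))^{1/N(\cA)}$ over all non-empty arrangements. Then
\begin{equation}\label{eq:max}
m(\cA')\le\zeta^{N(\cA')}w(\cA')
\end{equation}
for every arrangement $\cA'$, including the empty one. Among the maximisers choose $\cA=(U,(\cP_I))$ with $N=N(\cA)$ smallest, and let $\mu$ be uniform on the matchings which respect $\cA$.

The partition $\cP_{[q]}$ has only one cell. Indeed, restrict $\cA$ to each of its cells. The resulting values of $m$ have product $m(\cA)$, and the values of $w$ have product at most $w(\cA)$. So one of these restrictions is also a maximiser, and the claim follows from the minimality of $N$.

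\emph{Proof of (i).} Let $\Delta$ be the maximum degree of $\cH$, and let $j=\lceil e(\cH)/(2q\Delta)\rceil$. A matching with fewer than $j$ edges meets at most half of the edges of $\cH$. Hence there are at least $(e(\cH)/2j)^j$ matchings of size $j$. They have at most $\prod_i(e|V_i|/j)^j$ different vertex sets. Take the most popular vertex set, with trivial partitions. It shows that
\[
\zeta\ge e^{-q2^q}\cdot\frac{e(\cH)}{2j}\prod_{i=1}^q\frac{j}{e|V_i|}\ge e^{-q2^q}q(2eq)^{-q}\,\sigma(\cH).
\]
A single edge similarly gives $\zeta\ge e^{-q2^q}$. Now let $F$ be a matching in $\cH[U]$. Applying \eqref{eq:max} to the restriction of $\cA$ to $U\setminus V(F)$ gives
\[
\mu(F\subset M)\le\zeta^{N-|F|}w(\cA)/m(\cA)=\zeta^{-|F|}.
\]
This proves (i).

\emph{Proof of (ii).} For each non-empty $I\subset[q]$, let
\[
x_I=\sum_{P\in\cP_I}\min\big(|P\cap S|,|P\setminus S|\big).
\]
Suppose that the set of $I$-cut edges of $M$ is exactly $F$. Then $M\setminus F$ respects the arrangement obtained from $\cA$ by splitting each cell of $\cP_I$ along $S$ and deleting $V(F)$. By \eqref{eq:max}, this event has probability at most $\zeta^{-|F|}2^{-x_I/T}$. Summing over all $F$ of size at most $x_I/T^3$ gives
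\begin{equation}\label{eq:cut}
\mu\big(\partial_I(M,S)\le x_I/T^3\big)\le(1+e^T/\zeta)^{x_I/T^3}\,2^{-x_I/T}\le\exp(-x_I/T^2).
\end{equation}

As $\cP_{[q]}$ has one cell, $x_{[q]}=|S|$. So, by \eqref{eq:cut}, some $M$ in the support of $\mu$ has more than $|S|/T^3$ edges which are $[q]$-cut. Since $\cC$ is connected, each of these edges is $I$-cut for some $I\in\cC$. Hence $\partial_I(M,S)\ge|S|/T^4$ for some $I\in\cC$. On the other hand, $\partial_I(M,S)\le x_I$, because every $I$-cut edge of $M$ has a vertex on the smaller side of its cell in $\cP_I$. Thus $x_I\ge|S|/T^4$, and \eqref{eq:cut} gives (ii).
\end{proof}

Independent samples from $\mu$ need not be disjoint. We therefore draw the matchings from disjoint random sets of edges, and control the resulting dependence with Lemma~\ref{lem:hyper}.

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Take $U$ and $\mu$ from Lemma~\ref{lem:dist}, so that $\mu$ is $T^{11}$-spread. Independently, put each edge of $\cH$ in at most one of the sets $W_1,\dots,W_h$, choosing each set with probability $p=T^{-9}$. Given these sets, sample $M_1,\dots,M_h$ independently, where $M_j$ has its conditional distribution given $W_j$ under the coupling in Lemma~\ref{lem:couple} with $\eta=1/(2h)$. Each $M_j$ has distribution $\mu$. With probability at least $1/2$ we have $M_j\subset W_j$ for all $j$, and then the matchings are pairwise disjoint.

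There are boundedly many templates. So it suffices to fix a rich template $R$, with side $J\subset[h]$, and show that with probability $o(1)$ the matchings are disjoint and $b_R(S)\le T^{-9}|S|$ for some $S$ with $1\le|S|\le|U|/2$. Below, $S$ ranges over sets of these sizes. For $j\in J$, let $\cX_{S,j}$ be the event that the matchings other than $M_j$ are pairwise disjoint and $b_{R-j}(S)\le T^{-9}|S|$.

\medskip
\noindent\textbf{Claim.} \emph{For every outcome and all $j$ and $u$, at most $\exp(4u/T^8)$ sets $S$ of size $u$ satisfy $\cX_{S,j}$. If $u<T^9$, then none do.}

\medskip
We may assume that the matchings other than $M_j$ are disjoint. Let $L$ be the lift of $R-j$. As $R-j$ is connected and has more edges than vertices, its fundamental group at a vertex of $[q]$ is free of rank at least two. Take two members of a basis, represented by closed walks of length at most $2(h+q)$. Let $\ell=\lfloor g/(4(h+q))\rfloor$, and lift the $2^\ell$ positive words of length $\ell$ in these two walks, starting from a common vertex of $L$. The lifted walks have distinct ends, since $L$ has no cycle of length at most $g$. So every component of $L$ contains at least $2^\ell\ge T^9$ vertices of $U$.

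A set $S$ is determined by two lists. The first contains the edges counted by $b_{R-j}(S)$, each with its intersection with $S$. This determines $S$ on every component of $L$ containing such an edge. The second contains the components of $L$ whose vertices in $U$ all lie in $S$. If $|S|=u$ and $\cX_{S,j}$ holds, then each list has at most $u/T^9$ entries, and there are at most $2^qe^T$ choices for an entry. This gives the stated bound. If $u<T^9$, both lists are empty, which is impossible as $S\ne\emptyset$. The claim follows.

\medskip
The family $\{R(j):j\in J\}$ is connected. Hence, by Lemma~\ref{lem:dist}(ii), for each $S$ we can fix $j=j(S)\in J$ such that the event
\[
\cY_S=\big\{\partial_{R(j)}(M_j,S)\le T^{-7}|S|\big\}
\]
has probability at most $\exp(-|S|/T^6)$. If the matchings are disjoint and $b_R(S)\le T^{-9}|S|$, then both $\cX_{S,j}$ and $\cY_S$ hold.

Let $W'=\bigcup_{i\ne j}W_i$. Given $(W_j,W')$, these two events are independent. The conditional probability of $\cY_S$ depends only on $W_j$, and that of $\cX_{S,j}$ only on $W'$. Lemma~\ref{lem:hyper}, with $s=T^8$ and $p'=(h-1)p$, therefore gives
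\[
\P(\cX_{S,j}\cap\cY_S)\le\P(\cX_{S,j})^{1-1/s}\exp\big(-|S|/(2T^6)\big).
\]
There are at most $e^{Tu}$ sets of size $u$. By H\"older's inequality and the claim, for each $j\in J$,
\[
\sum_{|S|=u}\P(\cX_{S,j})^{1-1/s}\le e^{Tu/s}\Big(\sum_{|S|=u}\P(\cX_{S,j})\Big)^{1-1/s}\le\exp\big(u/T^7+4u/T^8\big),
\]
and the sum vanishes for $u<T^9$. The probability that we need to bound is thus at most
\[
h\sum_{u\ge T^9}\exp\big(-u/(3T^6)\big)=o(1).\qedhere
\]
\end{proof}

\section{Further auxiliary lemmas}\label{sec:aux}

\subsection{Merging cycles through twins}

The next lemma is an instance of Hilton's amalgamation method~\cite{Hil}. We include its short proof.

\begin{lemma}\label{lem:merge}
Let $H$ be a bipartite graph with one side partitioned into classes, where vertices in the same class have the same neighbourhood. Suppose that $H$ has edge-disjoint $2$-factors $F_1,\dots,F_k$, each of which becomes connected when every class is contracted to a vertex. Then $H$ has $k$ edge-disjoint Hamilton cycles.
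\end{lemma}

\begin{proof}
Let $b,b'$ be distinct vertices in one class, and let $X$ be the set of edges of $F_1\cup\dots\cup F_k$ at $b$ or $b'$. In each $F_i$, cutting the one or two cycles through $b$ and $b'$ at these vertices produces two paths. Pair the first and last edges of each such path. This defines a perfect matching on $X$. Define a second matching on $X$ by pairing $ab$ with $ab'$ whenever both lie in $X$.

A union of two matchings is bipartite, so we can colour $X$ with $b$ and $b'$ so that paired edges get different colours. Move the end of each edge of $X$ in $\{b,b'\}$ to the vertex given by its colour. The new edges lie in $H$, and they are distinct because of the second matching. In each $F_i$, the two paths now form one cycle through $b$ and $b'$, and all other cycles are unchanged.

We thus have new edge-disjoint $2$-factors. For each $i$, the partition into the vertex sets of the cycles of $F_i$ has stayed the same or become coarser. Repeat this for every pair $b,b'$ in every class. At the end, each class and each original cycle of $F_i$ has all its vertices on one cycle of the new $F_i$. By the connectivity assumption, this is a Hamilton cycle.
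\end{proof}

\subsection{Graphs without very large degrees}

The proof of the following lemma follows Case (i) in~\cite[Section 3.2]{WY}.

\begin{lemma}\label{lem:low}
Fix $k\ge2$ and $a\ge1$. If $G$ is $k$-free, has at most $e^T$ vertices and has maximum degree at most $\exp((\ln T)^a)$, then $e(G)\le|G|\sqrt{\ln T}$.
\end{lemma}

\begin{proof}
Otherwise, $G$ has a $K_{2k,2k}$-free bipartite subgraph with average degree at least $\sqrt{\ln T}$. By Theorem~\ref{thm:JS} with $s=\lfloor(\ln T)^{1/5}\rfloor$, this has a subgraph $P$ with maximum degree $D\ge(\ln T)^{1/6}$ and average degree at least $D/64$.

The ball of radius $g$ around a vertex $v$ of $P$ has at most $D^{g+1}$ vertices. By Theorem~\ref{thm:WY}(i), every subgraph of this ball has average degree at most some $\alpha=O(\ln\ln T)=o(D)$. So its edges can be oriented with all out-degrees at most $\alpha$. A cycle of length $\ell\le g$ through $v$ can be traversed so that at least half of its steps follow the orientation. Hence there are at most $2^\ell(\alpha D)^{\ell/2}$ such cycles.

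Let $b$ be a large constant depending only on $k$, and keep each edge of $P$ independently with probability $b/D$. The expected number of surviving cycles of length at most $g$ is at most
\[
|P|\sum_{\ell\ge3}\big(2b\sqrt{\alpha/D}\big)^\ell=o(|P|).
\]
Given that an edge survives, Markov's inequality shows that, with probability at least $3/4$, each of its ends lies in at most $8b$ other surviving edges. Delete the edges for which this fails, and one edge from each cycle of length at most $g$. For some outcome we obtain a bipartite graph with girth greater than $g$, maximum degree at most $9b$ and average degree at least $b/128$. By Theorem~\ref{thm:reg}, it has an $r_k$-regular subgraph if $b$ is large enough. This contradicts Theorem~\ref{thm:WY}(ii).
\end{proof}

\subsection{Finding a model of large girth}\label{sec:model}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
Let $G$ be the given graph. By Theorem~\ref{thm:WY}(i), every subgraph of $G$ has average degree $O(\ln T)$.

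\emph{Step 1: choosing $h$ neighbours with similar degrees.}
Let $A$ be the set of vertices of degree at most $(\ln T)^3$, and let $B$ be the set of vertices of degree at least $\exp((\ln T)^{3h})$. There are $O(n/(\ln T)^2)$ vertices outside $A$, so they span $o(n)$ edges. By Lemma~\ref{lem:low}, the vertices outside $B$ span at most $n\sqrt{\ln T}$ edges. Every other edge joins $A$ to $B$, so
\[
e(A,B)\ge\big(\tfrac12h^2\ln T-2\sqrt{\ln T}\big)n.
\]
It follows that at least $n/T$ vertices $a\in A$ have at least $\ell=\lceil\frac12h^2\ln T-3\sqrt{\ln T}\rceil$ neighbours in $B$.

For such a vertex $a$, let $e^{y_1}\ge\dots\ge e^{y_\ell}$ be the degrees of $\ell$ of these neighbours, so that $(\ln T)^{3h}\le y_i\le T$. Then
\[
\sum_{j=1}^{\ell-h+1}\sum_{i=1}^{h-1}\Big(1-\frac{y_{j+i}}{y_j}\Big)
\le\sum_{i=1}^{h-1}\sum_{j=1}^{\ell-h+1}\ln\frac{y_j}{y_{j+i}}
\le\sum_{i=1}^{h-1}i\ln\frac{y_1}{y_\ell}\le\binom h2\ln T.
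\]
So for some $j$ the inner sum on the left is at most $1-1/h+o(1)\le1-1/(2h)$. Let $b_1(a),\dots,b_h(a)$ be the neighbours with indices $j,\dots,j+h-1$, and let $z_i=\lfloor\ln d_G(b_i(a))\rfloor$. Then $z_1\ge\dots\ge z_h$ and
\begin{equation}\label{eq:window}
z_1-\sum_{i=1}^h(z_1-z_i)\ge\frac{(\ln T)^{3h}}{2h}-h.
\end{equation}

Keep only those $a$ giving the most common vector $(z_1,\dots,z_h)$, out of at most $T^h$ possibilities. Colour $B$ uniformly at random with $h$ colours, and keep only those $a$ for which $b_i(a)$ has colour $i$ for all $i$. For some colouring, at least $n/T^{h+2}$ vertices $a$ remain. The sets $\{b_1(a),\dots,b_h(a)\}$, labelled by $a$, form a model $\cH_0$ of type $(1,\dots,1)$. Its $i$th part consists of the vertices $b\in B$ of colour $i$ with $\lfloor\ln d_G(b)\rfloor=z_i$. This part has size at most $2e(G)e^{-z_i}\le nTe^{-z_i}$, and the maximum degree of $\cH_0$ is at most $e^{z_1+1}$. By \eqref{eq:window},
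\[
\ln\sigma(\cH_0)\ge z_1-\sum_{i=1}^h(z_1-z_i)-O(\ln T)\ge\frac{(\ln T)^{3h}}{3h}.
\]

Apply Lemma~\ref{lem:dist} to $\cH_0$, and let $N$ be the number of vertices of $U$ in each part. Give each edge $e$ of $\cH_0[U]$ the weight $p_e=\mu(e\in M)$. The edges at each vertex have total weight $1$, the total weight is $N$, and
\begin{equation}\label{eq:weights}
p_e\le\exp\big(-(\ln T)^{3h}/(4h)\big).
\end{equation}

\emph{Step 2: forming the classes.}
We modify $\cH_0[U]$ by deleting edges and merging parts. At each stage we have a model whose type has sum $h$, with at most $N$ classes in each part, and an integer $K\ge T$ such that the total weight is at least $N/K$. The edges containing any one class always have weight at most $1$. Initially, $K=\lceil T\rceil$.

Let $K'=K^{(h+15)g}$. Call a pair of classes in different parts \emph{heavy} if the edges containing both have weight at least $1/K'$. If the edges containing no heavy pair have weight at least $N/(2K)$, keep only these edges and stop.

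Otherwise, there are two parts such that the edges containing a heavy pair between them have weight at least $N/(2h^2K)$. These heavy pairs form a bipartite graph with maximum degree at most $K'$. By K\H{o}nig's theorem, it is a union of $K'$ matchings. For one of these matchings, the edges containing one of its pairs have weight at least $N/(2h^2KK')\ge N/(K')^2$. Keep only these edges, and merge the two parts, taking the unions of the matched pairs as the new classes. Replace $K$ by $(K')^2$ and continue.

There are fewer than $h$ merges, and each multiplies $\ln K$ by $O(g)$. So at the end
\begin{equation}\label{eq:K}
\ln K=O\big((\ln T)^{2h+1}\big).
\end{equation}
Each part now has a class whose edges have weight at least $1/(2K)$. By \eqref{eq:weights} and \eqref{eq:K}, this class lies in at least $2k$ edges. As $G$ contains no $K_{2k,2k}$, all classes have size less than $2k$.

\emph{Step 3: removing short cycles.}
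Let $D=K^{h+13}$. By \eqref{eq:weights} and \eqref{eq:K}, we have $Dp_e\le1$ for all $e$. Select each remaining edge $e$ independently with probability $Dp_e$, and condition on a given edge $e$ being selected.

By Markov's inequality, the probability that some class of $e$ lies in more than $4hD$ other selected edges is at most $1/4$. Next consider cycles through $e$ in the incidence graph which use $\ell'$ selected edges, where $2\le\ell'\le g$. Build such a cycle one edge at a time, starting from $e$. The last edge must contain two specified classes, and no remaining edge contains a heavy pair. So the expected number of these cycles is at most
\[
\sum_{\ell'=2}^g(hD)^{\ell'}/K'\le 2K^{(h+14)g}/K'\le1/4.
\]
Delete every selected edge which has a class lying in more than $4hD$ other selected edges, or which lies in such a cycle. For some outcome we obtain a model $\cH$ with at least $DN/(4K)$ edges, maximum degree at most $5hD$ and girth greater than $g$. It has at most $h$ parts, each with at most $N$ classes, so
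\[
\sigma(\cH)\ge5hD\,(20hK)^{-h}\ge K^{12}\ge T^{12}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $k\ge2$, let $n$ be large, and let $T=\ln n$.

\subsection{Finding the matchings}

Let $d$ be the absolute constant from Theorem~\ref{thm:WY}, and let
\[
h=2k+16d+2.
\]
Then $h$ is even and $h^2/2\le2k^2+Ck-1$ for an absolute constant $C$. For the upper bound, suppose for a contradiction that $G$ is a $k$-free $n$-vertex graph with at least $\frac12h^2n\ln T$ edges.

Let $\cH$ be the model given by Lemma~\ref{lem:model}, and let $(t_1,\dots,t_q)$ be its type. Here $\sum_it_i=h$ and $\max_it_i\le h-3$, so $2\le q\le h$. The model has at most $n=e^T$ vertices and at most $e^T$ edges. Let $U$ and $M_1,\dots,M_h$ be given by Lemma~\ref{lem:lift}.

\subsection{Few twins}

Suppose that $q\ge h-1$. Let $R$ be the complete bipartite template with $J=\{1,\dots,q\}$. It is rich because $q\ge3$. Its lift $\Gamma$ is a $q$-regular bipartite graph with girth greater than $g$. Choosing one vertex from each class, and replacing each edge of $\cH$ by its label, embeds $\Gamma$ in $G$.

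We check that $\Gamma$ is a $T^{-10}$-expander. Let $X\subset V(\Gamma)$ with $|X|\le|\Gamma|/2$, let $S=X\cap U$, and let $b$ be the number of edges of $\Gamma$ leaving $X$. By Lemma~\ref{lem:lift},
\[
b\ge b_R(S)\ge T^{-9}\min(|S|,|U\setminus S|).
\]
As $\Gamma$ is regular, the numbers of vertices of $X$ on its two sides differ by at most $b$. The same holds for the complement of $X$, so
\[
|X|\le2\min(|S|,|U\setminus S|)+b\le T^{10}b.
\]
By Corollary~\ref{cor:pack}, $\Gamma$ has at least $(h-1)/2-8d\ge k$ edge-disjoint Hamilton cycles. This is a contradiction.

\subsection{Many twins}

Suppose now that $q\le h-2$. We first find a map $\phi:\Z_h\to[q]$ which takes each value $i$ exactly $t_i$ times, and for which $\phi(x)\ne\phi(x+1)$ for exactly $q+2$ values of $x$. Order the parts so that $t_1\ge t_2\ge\cdots$. If $t_2\ge2$, start with the cyclic sequence
\[
1,2,1,2,3,\dots,q.
\]
Otherwise $t_1=h-q+1\ge3$ and $q-1=h-t_1\ge3$, and we start with
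\[
1,2,1,3,1,4,\dots,q.
\]
In both cases there are $q+2$ terms, and cyclically consecutive terms differ. Insert each missing occurrence of a value next to an existing one.

Let $H\subset G$ have as its vertices the labels of the edges of $M_1\cup\dots\cup M_h$ and the vertices of the classes in $U$. Join each label $a_e$ to all vertices in the classes of $e$. Vertices in the same class then have the same neighbourhood in $H$. Name the vertices of each class $z\in U\cap V_i$ as $z_x$, for $x\in\phi^{-1}(i)$, and index the matchings by $\Z_h$.

For $c\in[h/2]$, define $F_c\subset H$ as follows. For each $j\in\Z_h$, each $e\in M_j$ and each $x\in\{j+2c,\,j+2c+1\}$, join $a_e$ to $z_x$, where $z$ is the class of $e$ in $V_{\phi(x)}$. Every label has degree two in $F_c$. So does every vertex $z_x$, which has one neighbour from $M_{x-2c}$ and one from $M_{x-2c-1}$. Since $x-j$ determines $c$, the $2$-factors $F_1,\dots,F_{h/2}$ are edge-disjoint.

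Contracting the classes in $F_c$ and ignoring multiple edges gives the lift of the template $R_c$ with
\[
R_c(j)=\{\phi(j+2c),\,\phi(j+2c+1)\}\qquad(j\in\Z_h).
\]
Consider the multigraph on $[q]$ whose edges are the sets $R_c(j)$ of size two. It is a closed trail with $q+2$ edges which visits every vertex. After deleting any one edge it is still connected, and it has $q+1$ edges. The template $R_c$ arises from this multigraph by subdividing each edge and adding leaves, so $R_c$ is rich.

Every component of the lift of $R_c$ meets $U$. If there were two components, one of them would meet $U$ in a set $S$ with $1\le|S|\le|U|/2$ and $b_{R_c}(S)=0$, contrary to Lemma~\ref{lem:lift}. So the lift is connected. By Lemma~\ref{lem:merge}, $H$ has $h/2\ge k$ edge-disjoint Hamilton cycles. This contradiction completes the proof of the upper bound.

\subsection{The lower bound}

We show that $f_k(n)\ge(2k^2-6k)n\ln T$ when $k$ exceeds an absolute constant. For the remaining $k$, the lower bound in Theorem~\ref{thm:main} is trivial once $C$ is large enough.

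Let $r=2k$ and $\delta=2/(r-3)^2$. Using $1-e^{-u}\ge u(1-u/2)$ for $u\ge0$, we have
\[
\theta:=\frac{r-1}{r}\sum_{i=0}^{r-2}(1-e^{-\delta i})\ge\frac{r-1}r\cdot\delta\binom{r-1}2\Big(1-\frac{\delta r}2\Big)=1+\frac1r+O(r^{-2}),
\]
with an absolute implied constant. So we may assume that $\theta>1$.

Let $x_j=e^{\delta(j-1)}\ln T$ for $j\in[m]$, where $m$ is maximal with $x_m\le T/2$. Thus $m=(1-o(1))\delta^{-1}\ln T$, and the gaps $x_{j+1}-x_j$ tend to infinity. Take disjoint sets $B_1,\dots,B_m$ with $|B_j|=\lceil ne^{-x_j}\rceil$, and a set $A$ containing the remaining $n-o(n)$ vertices. Independently for each $a\in A$ and $j\in[m]$, join $a$ to a uniformly random vertex of $B_j$. The number of edges is
\[
m|A|=(1-o(1))\tfrac12(2k-3)^2\,n\ln T>(2k^2-6k)\,n\ln T.
\]
It suffices to show that, with high probability, there is no $r$-regular subgraph.

Suppose that such a subgraph has $N$ vertices in $A$ and $N_j$ vertices in $B_j$. Then $\sum_jN_j=N$. Also $N_j\le N/r$, as each vertex of $A$ has just one neighbour in $B_j$. Let $y=\ln(n/N)$, and let $j_0$ be the number of indices with $x_j\le y+\ln(4r)$. If $j_0<m$, then
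\[
\sum_{j>j_0}N_j\le\sum_{j>j_0}|B_j|\le4ne^{-x_{j_0+1}}\le N/r.
\]
So in every case $\sum_{j\le j_0}N_j\ge(r-1)N/r$. This forces $j_0\ge r-1$, and in particular $y\ge\ln T-\ln(4r)$. The numbers $u_j=\max(y-x_j,0)$ are non-increasing in $j$, and $x_{j_0-i}\le e^{-\delta i}(y+\ln(4r))$. Hence
\begin{equation}\label{eq:cost}
(r-1)\sum_jN_ju_j\ge\frac{(r-1)N}r\sum_{i=0}^{r-2}u_{j_0-i}\ge N\big(\theta y-r\ln(4r)\big).
\end{equation}

We now take a union bound for each $N$. There are at most $e^{N(y+1)}$ choices for the vertices in $A$. There are at most $m^{rN}$ ways to decide which $r$ of the sets $B_j$ each of them uses, and this determines the numbers $N_j$. There are at most $(e|B_j|/N_j)^{N_j}$ choices for the vertices in $B_j$. The $rN_j$ chosen edges to $B_j$ all end in these vertices with probability $(N_j/|B_j|)^{rN_j}$. Since $N_j/|B_j|\le e^{-u_j}$, \eqref{eq:cost} shows that the probability of an $r$-regular subgraph with $N$ vertices in $A$ is at most
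\[
\exp\Big(N\big(y+2+r\ln m-\theta y+r\ln(4r)\big)\Big)=\exp\big(-\Omega(N\ln T)\big).
\]
Here we used $\theta>1$, $y\ge\ln T-O(1)$ and $\ln m=O(\ln\ln T)$. The sum over $N\ge1$ is $o(1)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} does not determine the coefficient of $n\ln\ln n$ for any individual $k$. In particular, it gives no numerical improvement on~\cite{WY} for $k=2$. The error term has two main sources. One is the additive constant in Corollary~\ref{cor:pack}, which is needed only when there are few twins. The other is a gap of $1+O(1/k)$ between the counting argument in Lemma~\ref{lem:dist} and the union bound for the random construction. We do not know whether $f_k(n)/(n\ln\ln n)$ converges for fixed $k$.

Our proof also needs $n$ to be large in terms of $k$, both in Step~2 of Lemma~\ref{lem:model} and in the results quoted from~\cite{WY}. For regular subgraphs, the answer changes form when the degree is near $\ln n$ (see~\cite{CJMM2}). It would be interesting to know whether, for all $k\le n/4$, the function $f_k(n)$ has the same order as the number of edges needed to force a $2k$-regular subgraph.

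\end{document}
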